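# Sharp limits for learning stochastic filtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how closely standard approximations of stochastic filtering can approach the optimal Bayesian filter, for a rarely switching two-state process with Brownian measurements. Relative to the entropy of the optimal filter, the smallest Kullback-Leibler divergence tends to $15-16\ln2$ for the usual low-pass filter, to $1$ for clipped Volterra expansions of any order, and to $1/2$ for logit expansions of order one or two. We also find the exact limit for $d$ linear filters with an arbitrary readout, and show that it is a lower bound for every finite-state process. An explicit cubic logit expansion beats all these schemes: its relative divergence vanishes, at a rate that is optimal for its order.

## Introduction

A stochastic filter converts a record of noisy measurements into a likelihood for a hidden state. For a Markov jump process in white noise, the optimal filter is a nonlinear recursion [1]. Many approximations avoid nonlinear feedback. They store linear functions of the record and apply a nonlinearity only at the output.

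Ramakrishnan, Auconi and Friedrich [2] proposed to rank such approximations by their Kullback-Leibler (KL) divergence from the optimal filter. In simulations of a two-state process, Volterra expansions learned by nonlinear vector autoregression (nVAR) [3] outperformed a low-pass filter. A logit transformation gave a lower divergence than clipping, and cubic terms gave a further gain. Related comparisons exist for leaky evidence accumulation [4,5], and the finite memory of nVAR is a known limitation [6].

Analytical results are available for a small switching rate $\varepsilon$. The optimal error probability is then of order $\varepsilon\ln(1/\varepsilon)$ [7,8]. Khammassi *et al.* [9], and in greater generality Zhao *et al.* [10], proved for discrete-time models that a linear memory attains this order. These bounds concern the guessed state. They do not tell whether the estimated likelihood is accurate, or how much the best filter of a given architecture loses.

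Here, we compute this loss for each architecture of [2], optimized over all its parameters, and for arbitrary linear memories of fixed dimension. We then construct polynomial filters whose relative loss vanishes. Complete proofs are given in the Supplementary Material (SM).

## Model quality

Let $p(x)$ be the likelihood computed by the optimal filter, and $q(x)$ that of an approximation. Evaluating both at the true state and averaging in the steady state gives the entropy $S=\langle-\ln p(x)\rangle$ and the cross-entropy $H=\langle-\ln q(x)\rangle$. Their difference is the performance measure of [2],

$$\langle D_{KL}[p\Vert q]\rangle=H-S. \tag{1}$$

For a class of filters, let $\mathcal D$ be the infimum of eq. (1) over the class, taken separately for each $\varepsilon$. We define the *relative loss* of the class as

$$\kappa=\lim_{\varepsilon\to0}\mathcal D/S . \tag{2}$$

A lower bound on $\mathcal D$ applies to every method of training.

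## Bistable model

The hidden state $x=\pm1$ flips at rate $r$ and is measured through $dm=\gamma x\,dt+\sqrt{2D}\,dW$. We use $D/\gamma^2$ as the unit of time, and let $t\ge0$ denote the *lag* behind the present. The rate of change of $\gamma m/D$ at lag $t$ is

$$y(t)=x(t)+\sqrt2\,\dot W(t), \tag{3}$$

with standard white noise $\dot W$. The only remaining parameter is the switching rate,

$$\varepsilon=rD/\gamma^2,\qquad L=\ln(1/\varepsilon).$$

Thus $\varepsilon\to0$ describes rare switching or, equivalently, a strong signal. The known invariant density of $p=p(x{=}{+}1)$ [1,2] implies

$$S=\tfrac12\varepsilon L^2+O(\varepsilon L),\qquad \langle p(1-p)\rangle=\varepsilon L+O(\varepsilon). \tag{4}$$

Below, $q$ stands for $q(x{=}{+}1)$, and $\sigma(F)=1/(1+e^{-F})$. A *linear feature* is an integral $\int_0^\infty h\,y\,dt$ with a kernel $h$ that is integrable and square-integrable. We write $a^\pm=\max(\pm a,0)$.

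## Approximation I: Low-pass filter

In our units, the baseline of [2] is $q=\sigma\big(2\int_0^\infty e^{-\beta t}y\,dt\big)$. Optimizing over $\beta>0$ gives

$$\kappa_{\rm LPF}=15-16\ln2\approx3.91,\qquad \beta^*=\frac{1+o(1)}{2L}. \tag{5}$$

In physical units, $\beta^*\sim\gamma^2/[2D\ln(\gamma^2/rD)]$. At strong signal, the optimal relaxation rate therefore depends only logarithmically on $r$. This complements the roughly linear dependence observed in [2] at weak signal.

## Approximation II: Filter banks

We next allow $q$ to be *any* measurable function of *any* $d$ linear features. This class contains every stable linear memory of dimension $d$ driven by $y$, followed by a neural network of any size. Its relative loss is exactly

$$\kappa_d=\frac{\pi^2/8}{1+3^{-2}+\dots+(2d-1)^{-2}}-1 . \tag{6}$$

The first values are $0.234$, $0.110$ and $0.072$, and $\kappa_d\sim2/(\pi^2d)$ for large $d$. The limit is approached by the first $d$ Karhunen-Loève modes of a time-reversed Brownian motion, each continued by a long, weak tail. The tails remember the state before the last switch.

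The same obstruction exists beyond the bistable model. Take any irreducible chain with finitely many states (at least two) and rates $\varepsilon r_{ij}$. Let it be measured through $y=c_x+\sqrt2\,\dot W$, with distinct vectors $c_i\in\mathbb R^\nu$. Then

$$\kappa_d\le\liminf_{\varepsilon\to0}\frac{\mathcal D}{S}\le\limsup_{\varepsilon\to0}\frac{\mathcal D}{S}\le\frac Cd . \tag{7}$$

The lower bound holds for all $d$ and is independent of the model. The upper bound holds for $d\ge2\nu$, with a model-dependent constant $C$. Hence no linear memory of fixed dimension reaches the optimal cross-entropy to leading order. This includes the Brownian counterparts of the filters for slow chains in [9,10].

## Approximation III: Machine learning

A *Volterra expansion of order $N$* is a polynomial $F$ of degree at most $N$ in finitely many linear features. Their number may grow as $\varepsilon\to0$. This covers nVAR with every time step and delay. We consider both methods of [2] for turning $F$ into a likelihood.

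The first method is clipping, $q=\min\{1-\delta,\max\{\delta,F\}\}$. Even with the best $\delta\in[0,\frac12]$,

$$\kappa_{{\rm clip},N}=1\qquad\text{for every fixed }N\ge1. \tag{8}$$

Clipping thus doubles the uncertainty, and higher orders do not help in the limit. Yet there are clipped *linear* filters with

$$\langle(p-q)^2\rangle/\langle p(1-p)\rangle\to0. \tag{9}$$

Eq. (9) parallels the known efficiency of moving averages in change detection [11]. Together, eqs. (8) and (9) make precise the dependence on the performance metric reported in [2].

The second method is the logit transformation, $q=\sigma(F)$. Let $\mathcal D_N$ be its smallest divergence at order $N$. As in logistic regression, $H$ is convex in $F$. It is also unchanged by $F(y)\to-F(-y)$. The odd part of $F$ therefore performs at least as well as $F$, so that $\mathcal D_{2k+2}=\mathcal D_{2k+1}$. For the lowest orders, we find

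$$\mathcal D_1=\mathcal D_2=\big(\tfrac14+o(1)\big)\varepsilon L^2,\qquad\text{i.e., }\kappa=\tfrac12 . \tag{10}$$

This value is approached by the triangular kernel $(1-2t/3L)^+$ with a weak tail.

Cubic terms change the scaling. There are constants $c,C>0$ such that, for small $\varepsilon$,

$$c\,\varepsilon L^{3/2}\le\mathcal D_3=\mathcal D_4\le C\,\varepsilon L^{3/2}. \tag{11}$$

**Three is therefore the lowest order at which the relative loss vanishes.** More generally, for every fixed odd order $N=2k+1\ge3$,

$$c_N\,\varepsilon L^{1+2\cdot4^{-N}}\le\mathcal D_N\le C_N\,\varepsilon L^{1+2^{-k}} . \tag{12}$$

The excess of the exponent over one thus decays exponentially with $N$, but never reaches zero.

The upper bounds are attained by explicit filters,

$$F(y)=\frac{1-s}2\,[G(y)-L]-\frac{1+s}2\,[G(-y)-L]. \tag{13}$$

Here, $s$ is a long average of older measurements, which identifies the previous state. The polynomial $G$ has degree $2k$ and approximates the log-likelihood ratio for a recent switch from $-1$ to $+1$. For $N=3$, it is a weighted sum of squared Haar coefficients of $y+1$, minus a constant. At higher orders, polynomial gates suppress the coefficients far from the switch.

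## Conclusion

For rare switching, the approximations form a strict hierarchy:

| Approximation | Relative loss $\kappa$ |
|---|---|
| Low-pass filter of [2] | $15-16\ln2$ |
| Clipping, any fixed order | $1$ |
| Logit, order 1 or 2 | $1/2$ |
| $d$ linear features, any readout | $\kappa_d\in(0,\pi^2/8-1]$ |
| Logit, order 3 or higher | $0$ |

The modest gain from cubic terms seen in [2] becomes an unbounded factor at strong signal, provided that the logit transformation is used.

Our results are asymptotic in $L$, and do not predict numerical values at $\varepsilon=1/6$, the setting of the nVAR comparison in [2]. They concern optimal weights, and leave open how much training data is needed to find them. The exact exponent in eq. (12) for $N\ge5$ also remains open.

---

# Supplementary Material

## Notation and standard inequalities

Throughout, $L$ is large. Constants $c,C>0$ may depend on $N$, $d$, the model and a small auxiliary number $\eta>0$, but not on $\varepsilon$ or the filter. We let $\eta\to0$ after $\varepsilon\to0$.

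The function ${\rm sp}(a)=\ln(1+e^a)=-\ln\sigma(-a)$ is increasing, convex and 1-Lipschitz. It obeys

$$a^+\le{\rm sp}(a)\le a^++\ln2,\qquad {\rm sp}(a)\le\theta e^{a/\theta}\quad(\theta\ge1). \tag{S1}$$

Let $X\ne0$ be a polynomial of degree at most $N$ in a standard Gaussian vector $\xi$. Hypercontractivity [12, ch. 5] and the Carbery-Wright inequality [13] state that

$$\|X\|_n\le n^{N/2}\|X\|_2\quad(n\ge2),\qquad\|X\|_2\le C\|X\|_1, \tag{S2}$$

$$P(|X|\le v\|X\|_2)\le Cv^{1/N}\quad(v>0). \tag{S3}$$

With $f(u)=\mathbb EX(u+\xi)$, the Hermite expansion gives

$$\|X(u+\xi)\|_2^2=\sum_{j=0}^N\frac{|\nabla^jf(u)|^2}{j!}\le C(1+|u|)^{2N}\|X(\xi)\|_2^2 . \tag{S4}$$

Here $|\cdot|$ is the Hilbert-Schmidt norm, and the inequality follows by Taylor expansion of $\nabla^jf$ about $0$.

## Entropy of the optimal filter

By eq. (4) of [2], the density of $\phi=\ln[p/(1-p)]$ is proportional to

$$(e^\phi+2+e^{-\phi})\,e^{-2\varepsilon\cosh\phi}.$$

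Its integral over $\phi>0$ is $\varepsilon^{-1}+O(L)$. The first factor equals $1/[p(1-p)]$, and its product with the binary entropy of $p$ is $|\phi|+O(1)$. Eq. (4) now follows from

$$\int_0^\infty\phi^je^{-2\varepsilon\cosh\phi}d\phi=\frac{L^{j+1}}{j+1}+O(L^j),\qquad j=0,1.$$

## Reduction to a single switch

Put $\zeta=(y+1)/\sqrt2$, and let $P_u$ be the law of $\zeta=u+\dot W$ on a finite window. The constant state $-1$ corresponds to $u=0$. A single switch from $-1$ to $+1$ at lag $\tau$ corresponds to $u_\tau=\sqrt2\,\mathbf 1_{[0,\tau]}$. We abbreviate the index $u_\tau$ by $\tau$.

Under $P_u$, the log-likelihood ratio

$$\ell_u=\ln\frac{dP_u}{dP_0}=\int u\,\zeta\,dt-\tfrac12|u|^2$$

is Gaussian with mean $|u|^2/2$ and variance $|u|^2$. Note that $|u_\tau|^2=2\tau$.

**Lower bounds.** Condition on $x$ and $y$ at all lags $t\ge T_0=L^3$. A filter bank, clipped expansion or logit expansion then becomes a filter of the same class on $[0,T_0]$. By symmetry, we may take $x(T_0)=-1$. Retaining only paths with at most one switch gives $H\ge e^{-\varepsilon T_0}\inf J$, where the infimum is over the class and

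$$J=\mathbb E_0[-\ln(1-q)]+\varepsilon\int_0^{T_0}\mathbb E_\tau[-\ln q]\,d\tau . \tag{S5}$$

All lower bounds that we claim for $J$ lie below $3\varepsilon L^2$, so we may assume $J\le3\varepsilon L^2$. Then

$$\mathbb E_0q\le e^{-L'},\qquad L'=L-\ln(3L^2).$$

We now change measure, as is customary in change detection [14]. For every law $Q$, Jensen's inequality gives the Donsker-Varadhan bound

$$\mathbb E_Q[-\ln q]\ge L'-D_{KL}[Q\Vert P_0]. \tag{S6}$$

Both laws may be restricted to the features on which $q$ depends. Markov's inequality gives, for all $b$ and $v>0$,

$$P_u(q>v)\le P_u(\ell_u>b)+e^{b-L'}/v . \tag{S7}$$

**Upper bounds.** The filters that we construct satisfy $q(-y)=1-q(y)$. Their memory $T_1$, and their expected loss given any hidden path, are bounded by powers of $L$.

Let $R(\tau)$ be the mean of $-\ln q$ after a single switch to $+1$ at lag $\tau$, and let $R(\infty)$ refer to $x\equiv+1$. Two or more switches within the memory have probability at most $(\varepsilon T_1)^2$. Hence

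$$H\le R(\infty)+\varepsilon\int_0^{T_1}R(\tau)\,d\tau+o(\varepsilon). \tag{S8}$$

## Low-pass filter

Here, we prove eq. (5). Let $F=2\int e^{-\beta t}y\,dt$, and condition on $x(0)=+1$. The lag $\tau$ of the last switch has density $\varepsilon e^{-\varepsilon\tau}$. Given the hidden path, $F$ is Gaussian with variance $4/\beta$. Its mean lies between $(2/\beta)(1-2e^{-\beta\tau})$ and $2/\beta$.

**Upper bound.** Take $\beta=1/(2L)$. For $\tau\ge2L\ln(8L)$, the mean is at least $4L-1$, and eq. (S1) with $\theta=2$ bounds the loss by $C\varepsilon$. Smaller $\tau$ contribute at most

$$\varepsilon\int_0^\infty\frac2\beta(2e^{-\beta\tau}-1)^+d\tau+O(\varepsilon L^{3/2}\ln L)=\frac{2(1-\ln2)\,\varepsilon}{\beta^2}\,(1+o(1)).$$

Thus $H\le[8(1-\ln2)+o(1)]\varepsilon L^2$.

**Lower bound.** For any $\beta$, we have $H\ge\ln2\cdot P(F<0)\ge\ln2\cdot\Phi(-\beta^{-1/2})$, where $\Phi$ is the normal distribution function. So $H\le3\varepsilon L^2$ forces $1/\beta\ge(2-o(1))L$.

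Given only $\tau$, the mean of $F$ is

$$\mu(\tau)=\frac2\beta(1-e^{-\beta\tau})-\frac{2e^{-\beta\tau}}{\beta+2\varepsilon},$$

and Jensen's inequality yields $H\ge\int\varepsilon e^{-\varepsilon\tau}\mu(\tau)^-d\tau$.

If $\beta<\sqrt\varepsilon$, then $\mu\le-\varepsilon^{-1/2}$ for $\tau\le\varepsilon^{-1/2}/4$, and so $H\ge c$. For $\beta\ge\sqrt\varepsilon$, the integral equals $2(1-\ln2)\varepsilon\beta^{-2}(1+o(1))$ uniformly, because $\varepsilon/\beta\to0$. Comparison with the upper bound proves both parts of eq. (5).

## Filter banks

Put $\omega_n=(n-\frac12)\pi$ and $\Lambda_d=\sum_{n\le d}\omega_n^{-2}$, so that $\Lambda_\infty=\frac12$. Eq. (6) is equivalent to $\inf H\sim\varepsilon L^2/(4\Lambda_d)$.

**Lower bound.** Let $\Pi$ be the orthogonal projection onto the span of the $d$ kernels, restricted to $[0,T_0]$. The KL divergence between the feature laws under $P_\tau$ and $P_0$ is $|\Pi\mathbf 1_{[0,\tau]}|^2$.

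The operator $\int_0^T\mathbf 1_{[0,\tau]}\otimes\mathbf 1_{[0,\tau]}\,d\tau$ has kernel $T-\max(t,t')$ on $[0,T]^2$. Its eigenfunctions are $h_n(t)=\sqrt{2/T}\cos(\omega_nt/T)$, with eigenvalues $T^2/\omega_n^2$. By Ky Fan's principle, its trace on a $d$-dimensional subspace is at most $T^2\Lambda_d$. Eq. (S6) therefore gives

$$J/\varepsilon\ge\int_0^T\big(L'-|\Pi\mathbf 1_{[0,\tau]}|^2\big)d\tau\ge L'T-T^2\Lambda_d. \tag{S9}$$

For $T=L'/(2\Lambda_d)$, the right side equals $L'^2/(4\Lambda_d)$.

**Upper bound.** Let $\theta=1+2\eta$ and $T=\theta L/(2\Lambda_d)$. Put $h=(h_1,\dots,h_d)$, $A(\tau)=\int_0^\tau h\,dt$ and $a=A(T)$. For $\tau\le T$,

$$|A(\tau)|^2=2T\sum_{n\le d}\frac{\sin^2(\omega_n\tau/T)}{\omega_n^2}\le|a|^2=\theta L .$$

Continue $h$ by the constant $a/M$ on $[T,T+M]$, where $M=\theta L/\eta$. The feature vector $z=\int hy\,dt$ has noise covariance at most $2(1+\eta)$ times the identity. Its mean is $\pm2a$ for $x\equiv\pm1$. Define $q=\sigma(F)$ by

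$$F=(\theta L-E_+)^+-(\theta L-E_-)^+,\qquad E_\pm=\tfrac14|z\mp2a|^2 .$$

Since $E_++E_-\ge2\theta L$, we have $F\ge\theta L-E_+$. For $x\equiv+1$, the variable $E_+$ is at most $(1+\eta)\chi_d^2/2$. Because $\theta>1+\eta$, eq. (S1) gives $R(\infty)\le\theta\varepsilon\,\mathbb Ee^{E_+/\theta}\le C\varepsilon$.

After a switch at lag $\tau\le T$, the noise-free value of $E_-$ is $|A(\tau)|^2$. For $\tau>T$, it is at least $\theta L$. Noise adds $O(\sqrt L)$ to $R(\tau)$, because $F$ is $O(\sqrt L)$-Lipschitz in $z$. Hence

$$\int R\,d\tau\le\theta LT-T^2\Lambda_d+O(L^{3/2})=\frac{\theta^2L^2}{4\Lambda_d}+O(L^{3/2}).$$

Eq. (S8) and $\eta\to0$ complete the proof of eq. (6).

## Finite-state processes

Here, we prove eq. (7). Let $n$ be the number of states and $\pi_i$ their stationary probabilities. Put $b_{ij}=|c_i-c_j|^2/4$ and $\Sigma=\sum_{i\ne j}\pi_ir_{ij}/b_{ij}$.

**Lower bound.** Condition on the remote past, with $x(T_0)=i$. Up to a factor $1-o(1)$, the conditional cross-entropy is at least

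$$\mathbb E_0[-\ln q_i]+\varepsilon\sum_{j\ne i}r_{ij}\int_0^{T_0}\mathbb E_{j,\tau}[-\ln q_j]\,d\tau .$$

The indices denote no switch, or a single switch to $j$ at lag $\tau$. We may assume that this expression is at most $\varepsilon L^3$. Then $\mathbb E_0q_j\le\varepsilon L^3$ for all $j\ne i$.

The argument for eq. (S9) applies to each integral, with $L'=L-3\ln L$ and eigenvalues $b_{ij}T^2/\omega_l^2$, $l\ge1$. Choosing $T$ separately for each pair gives

$$H\ge(1-o(1))\,\varepsilon L^2\Sigma/(4\Lambda_d). \tag{S10}$$

Taking $\Pi$ to be the identity also gives $S\ge(1-o(1))\varepsilon L^2\Sigma/2$.

**Upper bound.** Divide $[0,T]$, with $T=9L/\min_{i\ne j}b_{ij}$, into $K\ge2$ equal blocks. Let $\Pi$ average over each block, which uses $\nu K$ features. For $1<\theta<2$, define

$$q_j\propto\exp[(\theta L-E_j)^+],\qquad E_j=\tfrac14|\Pi(y-c_j)|^2 .$$

The regions $E_j\le\theta L$ are disjoint. The loss in state $j$ is always at most $\ln n+\max_{l\ne j}(\theta L-E_l)^+$. Inside region $j$, it is at most $ne^{E_j-\theta L}$. It is therefore bounded everywhere by $CLe^{E_j/\theta-L}$. Without a switch, $2E_j$ has law $\chi^2_{\nu K}$, so the mean loss is $O(\varepsilon L)$.

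Now consider one switch $i\to j$ at lag $\tau\le T$, and discard the block containing it. The noise-free values satisfy $E_i\ge b_{ij}(\tau-T/K)$, and $E_l\ge9L/2$ for $l\ne i,j$. Noise again adds $O(\sqrt L)$ to the loss. Thus

$$H\le\varepsilon\sum_{i\ne j}\pi_ir_{ij}\frac{(\theta L+b_{ij}T/K)^2}{2b_{ij}}+o(\varepsilon L^2).$$

Letting $\theta\to1$ gives $\inf H\le[\Sigma/2+C/K+o(1)]\varepsilon L^2$, with $C$ independent of $K$. Since $S\le H$ for every $K$, we obtain $S\sim\varepsilon L^2\Sigma/2$. Eq. (7) follows from eq. (S10) and the choice $K=\lfloor d/\nu\rfloor$.

## Clipping

Here, we prove eqs. (8) and (9).

**Lower bound.** Since $q\ge\delta$, we have $\delta\le e^{-L'}$. Because $J\le3\varepsilon L^2$, some $\tau'\le T_0$ has $\mathbb E_{\tau'}[-\ln q]\le3/L$. Jensen's inequality and $q\le\delta+|F|$ then give $\mathbb E_{\tau'}F^2\ge1/4$. By eq. (S4),

$$\mathbb E_\tau F^2\ge cL^{-3N}\qquad\text{for all }\tau\le T_0 .$$

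Let $\tau\le(1-\eta)L$ and $v=e^{-\eta L/2}$. Eq. (S3) shows that $P_\tau(|F|\le v)\to0$. Eq. (S7) with $b=(1-3\eta/4)L$ shows that $P_\tau(F>v)\to0$. Both limits are uniform in $\tau$ and in the filter.

With probability $1-o(1)$, we therefore have $F<0$, so that $q=\delta$ and $-\ln q\ge L'$. Hence $J\ge(1-\eta-o(1))\varepsilon L^2$.

**Upper bound.** Let $T=(1+\eta)L$. Take $h=1$ on $[0,T]$ and $h=\eta$ on $[T,T+T/\eta]$. Put $z=\int hy\,dt$, $F=\frac12+z$ and $\delta=\varepsilon$. Then $q=1-\varepsilon$ whenever $z\ge1$.

The noise variance of $z$ is $2(1+\eta)T$. For $x\equiv+1$, its mean is $2T$, so $P(z<1)\le C\varepsilon$. After a switch at a lag $\tau>T$ within the memory, its mean is $2\eta(\tau-T)$. Splitting paths as in eq. (S8) gives

$$P(z<1\mid x(0)=+1)\le\varepsilon\,[T+O(\sqrt L)].$$

The loss never exceeds $L$, so $H\le(1+\eta+o(1))\varepsilon L^2$. This proves eq. (8).

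The same estimate bounds

$$\big\langle(q-\tfrac{1+x}2)^2\big\rangle=\langle p(1-p)\rangle+\langle(p-q)^2\rangle$$

by $(1+\eta+o(1))\varepsilon L$. Eq. (9) follows from eq. (4) when $\eta\to0$ sufficiently slowly.

## Linear logit filters

Here, we prove eq. (10).

**Lower bound.** Write $F=-B+\sqrt2\int h\zeta\,dt$ and $V=|h|^2$. Under $P_\tau$, $F$ is Gaussian with variance $2V$ and mean $-\Gamma(\tau)$, where $\Gamma(\tau)=B-2\int_0^\tau h\,dt$.

Since $\mathbb E_0q<1/2$, we have $B>0$. The function $\Gamma$ has a first zero $\tau_*\le T_0$, since otherwise $J\ge\varepsilon T_0\ln2$. In particular, $V>0$. The Cauchy-Schwarz inequality gives

$$\tfrac23B^{3/2}=\int_0^{\tau_*}2h\sqrt\Gamma\,d\tau\le2\Big(V\int_0^{\tau_*}\Gamma\,d\tau\Big)^{1/2}.$$

As $-\ln q\ge-F$, it follows that $J/\varepsilon\ge B^3/(9V)$. There are two cases.

- Suppose $V\ge3L/4$. The bound $P_0(F>0)\le2e^{-L'}$ forces $B\ge(2-o(1))\sqrt{VL}$. Then $B^3/(9V)\ge(4\sqrt3/9-o(1))L^2>3L^2/4$.
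- Suppose $V<3L/4$. Eq. (S6) for the shift $u=\sqrt2\,h$ gives $(B-2V)^++C\sqrt L\ge L'-V$. Thus $B\ge L+V-C\sqrt L$. The minimum of $(L+V)^3/(9V)$ is $3L^2/4$, attained at $V=L/2$.

In both cases, $J\ge(\frac34-o(1))\varepsilon L^2$.

**Upper bound.** Let $b=3L/[4(1-\eta)]$. Take $h=1-2t/(3L)$ on $[0,3L/2]$, followed by $h=\eta$ on an interval of length $b/\eta$. For $F=\int hy\,dt$,

$$R(\infty)\le\mathbb Ee^{-F}=\exp\Big[\int(h^2-h)\,dt\Big]=\varepsilon .$$

After a switch at $\tau\le3L/2$, the mean of $F$ is $-\frac{3L}2(1-\frac{2\tau}{3L})^2-\eta b$. Along the tail, it increases with slope $2\eta$. The standard deviation is $O(\sqrt L)$. Hence $\int R\,d\tau\le(\frac34+O(\eta)+o(1))L^2$, which completes the proof.

## Construction of higher-order filters

Here, we prove the upper bounds in eqs. (11) and (12). Fix $k\ge1$, and put $T=2L$ and $\Delta=L^{2^{-k}}$. We first construct a polynomial $G$ of degree $2k$ in the measurements on $[0,T]$ such that

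$$\mathbb E_0e^G\le1,\qquad\mathbb E_\tau G\ge\tau-C\Delta\quad(0\le\tau\le T). \tag{S11}$$

Exponential-moment conditions of the first kind also underlie the affine and quadratic change detectors of [15].

**Haar coefficients.** Consider the dyadic subintervals $I$ of $[0,T]$ with length $w\ge2\Delta$. Let $\zeta_I$ be the coefficient of $\zeta$ along the normalized Haar wavelet on $I$. Under $P_\tau$, these coefficients are independent Gaussians with unit variance.

The mean $\mu_I$ vanishes unless $\tau$ is interior to $I$, and $\mu_I^2\le2w$. We treat the constant basis function as an extra, coarsest level with $w=T$. The omitted levels have $w<2\Delta$, so Parseval's identity gives

$$\tfrac12\sum_I\mu_I^2\ge\tau-C\Delta . \tag{S12}$$

**Gates.** For the purpose of defining gates, extend $\zeta/\sqrt2$ by $1$ for $t<0$ and by $0$ for $t>T$. On each side of $I$, lay out consecutive windows, moving outwards, with lengths

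$$W_i=w\lceil\Delta^{2^i}/w\rceil,\qquad i=1,\dots,k-1 .$$

Let $g_{I,i}$ be the average of $\zeta/\sqrt2$ over the $i$th window on the recent side, minus its average over the $i$th window on the older side. The gate is $g_I=\prod_ig_{I,i}$. We set $g_I=1$ if $k=1$, and also for the constant basis function.

Under $P_\tau$, the factors are independent of each other and of $\zeta_I$. Factor $i$ has variance at most $1/W_i$ and mean in $[0,1]$. This mean is $1$ if $\tau\in I$, and $0$ if ${\rm dist}(\tau,I)>kW_i$. In particular,

$$\mu_I^2\,\mathbb E_\tau(1-g_I)^2\le C. \tag{S13}$$

Classify the intervals of length $w$ by the least $i$ with ${\rm dist}(\tau,I)\le kW_i$, taking $i=k$ if there is none. Class $i$ has at most $C(1+\Delta^{2^i}/w)$ members. Each member satisfies $\mathbb E_\tau g_I^2\le C/(W_1\cdots W_{i-1})\le C\Delta^{2-2^i}$. Hence

$$\sum_{|I|=w}\mathbb E_\tau g_I^2\le C(1+\Delta^2/w). \tag{S14}$$

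**The polynomial.** With $a=1-(\Delta/w)^2$ and $\lambda=16\ln(w/\Delta)$, define

$$G=\sum_IG_I,\qquad G_I=\frac a2(2g_I-g_I^2)\,\zeta_I^2-ag_I-\lambda g_I^2 .$$

For every real $g$,

$$-\tfrac12\ln[1-a(2g-g^2)]\le ag+\lambda g^2 . \tag{S15}$$

For $g\le1/4$, this follows from $-\ln(1-v)\le v+v^2$ with $v=2ag\le1/2$. For $g>1/4$, the left side is at most $\ln(w/\Delta)\le\lambda g^2$.

Within $[0,T]$, each window is a union of dyadic intervals of length $w$. The gate $g_I$ is therefore determined by the coefficients of strictly coarser levels. Under $P_0$, given those levels, the $G_I$ of one level are independent. By eq. (S15), each has conditional exponential moment at most $1$. Integrating from fine to coarse levels proves $\mathbb E_0e^G\le1$.

Under $P_\tau$, independence gives

$$\frac{\mu_I^2}2-\mathbb E_\tau G_I=\frac{1-a}2\mu_I^2+\frac a2\mu_I^2\,\mathbb E_\tau(1-g_I)^2+\Big(\lambda+\frac a2\Big)\mathbb E_\tau g_I^2 .$$

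By eqs. (S13) and (S14), one level contributes at most $C(1+\Delta^2/w)\ln(w/\Delta)$. The sum over levels is $O(\ln^2L+\Delta)=O(\Delta)$. With eq. (S12), this proves eq. (S11).

The difference $X=G-\ell_\tau$ obeys $\mathbb E_\tau e^X\le1$ and $\mathbb E_\tau X\ge-C\Delta$. Since $|X|\le2e^X-X$, eq. (S2) gives

$$\big(\mathbb E_\tau|G-\ell_\tau|^2\big)^{1/2}\le C\Delta\qquad(0\le\tau\le T). \tag{S16}$$

**The filter.** Let $s$ be the average of $y$ over $[T,T+M]$, with $M=L^{4k+4}$. We do not optimize this memory. Put $F_0=G-L$, and define $F$ by eq. (13). It is odd and has degree $2k+1$. We can write

$$F=F_0(y)-Y,\qquad Y=\tfrac12(1+s)[F_0(y)+F_0(-y)].$$

By eqs. (S4) and (S16), $\|F_0(\pm y)\|_2\le CL^{k+1}$ for every hidden path. Given the path, $s$ is independent of $F_0(\pm y)$. If $x=-1$ on $[T,T+M]$, then $\|Y\|_2\le CL^{-k-1}$. In that case, eq. (S2) with $n=4L$ and Markov's inequality give $P(|Y|>1)\le\varepsilon^4$.

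We now bound the contributions to eq. (S8).

*No switch.* By symmetry, take $x\equiv-1$. Splitting at $|Y|=1$ and using the Cauchy-Schwarz inequality gives

$$R(\infty)\le\mathbb E_0e^{F_0+1}+\varepsilon^2\|{\rm sp}(F)\|_2\le C\varepsilon .$$

*A switch at $\tau\le T$.* Eq. (S16) gives $R(\tau)\le\mathbb E_\tau(L-\ell_\tau)^++C\Delta$. With a standard Gaussian $\xi$,

$$\mathbb E_\tau(L-\ell_\tau)^+\le(L-\tau)^++\mathbb E\big(2\sqrt L\,\xi-|L-\tau|\big)^+ .$$

The last term integrates to at most $2L$. Thus $\int_0^TR\,d\tau\le L^2/2+CL\Delta$.

*A switch at $T<\tau\le T+M$.* Now $x\equiv+1$ on $[0,T]$. Eq. (S16) at lags $T$ and $0$ shows that $F_0(y)$ and $-F_0(-y)$ both lie within $C\sqrt L$ of $L$ in root mean square. The two weights in eq. (13) sum to one and have bounded second moments. Hence $\|F-L\|_2\le C\sqrt L$. By eq. (S2), $P(F<L/2)$ decays faster than any power of $L$, and so does $R(\tau)$, uniformly in $\tau$. The integral over this range is $o(1)$.

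Altogether, $H\le\varepsilon L^2/2+C\varepsilon L\Delta$. Subtracting $S$ proves the upper bounds.

## Lower bounds for higher orders

Let $q=\sigma(F)$, with $F$ of order $N$, and put $f(u)=\mathbb E_uF$. By eq. (S6), the excess

$$\Xi(\tau)=\mathbb E_\tau[-\ln q]-(L'-\tau)$$

is nonnegative. By eqs. (4) and (S5),

$$J-S\ge\varepsilon\int_0^{L/2}\Xi\,d\tau-C\varepsilon L\ln L . \tag{S17}$$

We first compare $\ln q$ with the polynomial $F$. For $|u|^2\le L$, eq. (S7) with $b=3L/4$ gives $P_u(F>0)\le Ce^{-L/32}$. The Cauchy-Schwarz inequality and eq. (S2) yield $\mathbb E_uF^+\le Ce^{-L/64}\,\mathbb E_u|F|$. Hence $\mathbb E_uF^+\le\mathbb E_uF^-/L$. Since $F-\ln q={\rm sp}(F)$,

$$\mathbb E_u|F-\ln q|\le1+\mathbb E_u[-\ln q]/L . \tag{S18}$$

Together with eq. (S6), this shows that every mixture $Q$ of such laws $P_u$ satisfies

$$\mathbb E_Q[-F]\ge L'-D_{KL}[Q\Vert P_0]-2 . \tag{S19}$$

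**Order three.** We replace the random step $u_\tau$ by a signal with the same first three moments but much more entropy. The function

$$\Psi(u)=\tfrac12|u|^2-L'-f(u)$$

is a polynomial of degree at most three. We have $\Xi(\tau)\ge\Psi(u_\tau)$, and eq. (S19) gives $\Psi(u)\ge-2$ for $|u|^2\le L$.

Let $\tau$ be uniform on $[0,T]$ with $T=L/8$, and write $u_\tau=\bar u+U$ with $\mathbb EU=0$. The covariance of $U$ is $2[\min(t,t')/T-tt'/T^2]$, a multiple of that of a Brownian bridge. Its eigenvalues are $\lambda_n=2T/(\pi n)^2$. Define

$$Z(t)=\sum_{n\ge1}\sqrt{\lambda_n}\,V_n\sqrt{2/T}\,\sin(n\pi t/T),$$

where the $V_n$ are independent and uniform on $[-\sqrt3,\sqrt3]$. Then $Z$ is symmetric, has the covariance of $U$, and obeys $|Z|^2\le T$. Comparing terms of degree zero to three gives

$$\mathbb E\Psi(\bar u+U)=\tfrac18\mathbb E\Psi(\bar u+2U)+\tfrac12\mathbb E\Psi(\bar u+Z)+\tfrac38\Psi(\bar u). \tag{S20}$$

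All arguments have squared norm at most $8T=L$.

Let $Q$ be the law of $\zeta=\bar u+Z+\dot W$. Then $D_{KL}[Q\Vert P_0]=\frac12\mathbb E|\bar u+Z|^2-\mathcal I$, where $\mathcal I$ is the mutual information between $Z$ and $\zeta$.

The sine modes form independent channels. Adding independent noise cannot decrease differential entropy, so mode $n$ contributes at least $\frac12\ln[6\lambda_n/(\pi e)]$. This exceeds $1$ whenever $\lambda_n\ge11$. Hence $\mathcal I\ge c\sqrt L$.

Eq. (S19) now gives $\mathbb E\Psi(\bar u+Z)\ge\mathcal I-2$. By eq. (S20), $\int_0^T\Xi\,d\tau\ge T(\mathcal I/2-2)\ge cL^{3/2}$. With eq. (S17), this completes the proof of eq. (11).

**Arbitrary order.** Put $\Theta=1+(2/L)\int_0^{L/2}\Xi\,d\tau$. Call a lag $\tau\le L/2$ *good* if $\Xi(\tau)\le2\Theta$. Good lags fill at least half of $[0,L/2]$.

The variable $X=\ln q+L'-\ell_\tau$ has $\mathbb E_\tau e^X\le1$ and $\mathbb E_\tau X=-\Xi(\tau)$. Thus $\mathbb E_\tau|X|\le\Xi(\tau)+2$. By eqs. (S18) and (S2), the polynomial $F+L'-\ell_\tau$ has root mean square at most $C\Theta$ for good $\tau$. The identity in eq. (S4) then gives

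$$|\nabla f(u_\tau)-u_\tau|\le C\Theta,\qquad|\nabla^jf(u_\tau)|\le C\Theta\quad(j\ge2). \tag{S21}$$

Define lengths by $w_{N+1}=L/2$ and $w_j=w_{j+1}/n_j$, with $n_j=\lceil w_{j+1}^{3/4}\rceil$. Then $w_{j+1}\asymp w_j^4$ and $n_j\asymp w_j^3$. Suppose that $\Theta\le c_0\sqrt{w_2}$ for a small constant $c_0$.

We construct nested intervals $I_{N+1}\supset\dots\supset I_2$ of lengths $w_j$ with two properties:

1. The fraction of good lags in $I_j$ is at least $2^{j-N-2}$.
2. For all $u$ in the convex hull of $\{u_\tau:\tau\in I_j\}$, the kernel $\nabla^jf(u)$, restricted to the cube $I_j^{\,j}$, has norm at most $1/w_j$.

The interval $I_{N+1}=[0,L/2]$ qualifies, because $\nabla^{N+1}f=0$.

Given $I_{j+1}$, choose a good lag $\tau_*$ in it, and divide the interval into $n_j$ equal parts. At least $2^{j-N-2}n_j$ parts have property 1. Their cubes are disjoint. By eq. (S21), the restriction of $\nabla^jf(u_{\tau_*})$ to one of these cubes has norm at most $C\Theta/\sqrt{n_j}$. Call the corresponding part $I_j$.

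For any $u$ in the convex hull belonging to $I_{j+1}$, the difference $u-u_{\tau_*}$ is supported in $I_{j+1}$ and has norm at most $\sqrt{2w_{j+1}}$. Integrate $\nabla^{j+1}f$ along the segment from $u_{\tau_*}$ to $u$, using property 2 for $I_{j+1}$. The restricted norm of $\nabla^jf(u)$ is then at most

$$C\Theta\,w_j^{-3/2}+\sqrt{2/w_{j+1}}\le1/w_j,$$

provided that $c_0$ is small and $L$ is large. This completes the induction.

Finally, $I_2$ contains good lags $\tau,\tau'$ at distance at least $cw_2$. The difference $u_\tau-u_{\tau'}$ is supported in $I_2$ and has norm at least $c\sqrt{w_2}$. By property 2, the restrictions of $\nabla f(u_\tau)$ and $\nabla f(u_{\tau'})$ to $I_2$ differ by at most $\sqrt{2/w_2}$. Eq. (S21) thus implies

$$c\sqrt{w_2}\le C\Theta+\sqrt{2/w_2},$$

which is a contradiction for small $c_0$. Therefore $\Theta>c_0\sqrt{w_2}\ge cL^{2\cdot4^{-N}}$. Eq. (S17) gives the lower bound in eq. (12).

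## References

[1] W. M. Wonham, *SIAM J. Control* **2** (1965) 347.

[2] R. O. Ramakrishnan, A. Auconi and B. M. Friedrich, *Learning stochastic filtering*, arXiv:2206.13018 (2022).

[3] D. J. Gauthier, E. Bollt, A. Griffith and W. A. S. Barbosa, *Nat. Commun.* **12** (2021) 5564.

[4] A. Veliz-Cuba, Z. P. Kilpatrick and K. Josić, *Stochastic models of evidence accumulation in changing environments*, arXiv:1505.04195 (2015).

[5] N. W. Barendregt, K. Josić and Z. P. Kilpatrick, *Analyzing dynamic decision-making models using Chapman-Kolmogorov equations*, arXiv:1903.10131 (2019).

[6] S. E. Marzen, P. M. Riechers and J. P. Crutchfield, arXiv:2303.14553 (2023).

[7] R. Z. Khasminskii and B. V. Lazareva, *Ann. Statist.* **20** (1992) 2153.

[8] R. Khasminskii and O. Zeitouni, *Stochastic Process. Appl.* **63** (1996) 1.

[9] M. Khammassi, V. Bordignon, V. Matta and A. H. Sayed, *Adaptive social learning for slow Markov chains*, *IEEE Trans. Signal Process.* (2025).

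[10] Y. Zhao, O. Eberhard, M. Khammassi, A. H. Sayed and M. Muehlebach, *Why linear recurrent memory works in partially observable reinforcement learning*, arXiv:2605.31261 (2026).

[11] T. L. Lai, *Ann. Probab.* **1** (1973) 825; *J. R. Stat. Soc. B* **57** (1995) 613.

[12] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997).

[13] A. Carbery and J. Wright, *Math. Res. Lett.* **8** (2001) 233.

[14] T. L. Lai, *IEEE Trans. Inf. Theory* **44** (1998) 2917.

[15] Y. Cao, A. Nemirovski, Y. Xie, V. Guigues and A. Juditsky, *Change detection via affine and quadratic detectors*, *Electron. J. Stat.* **12** (2018) 1.
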